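\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Speed of convergence to $\alpha$-stable L\'evy motion\\ for billiards with cusps at flat points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Birkhoff sums of H\"older observables on a dispersing billiard with cusps at flat points are known to converge to a stable L\'evy motion. We give polynomial rates and an almost sure invariance principle, with no sign condition on the observable. If the observable is Lipschitz and all cusps have flatness $\beta>2$, the bounded Lipschitz distance to the stable law is $O(n^{-\rho+\eps})$, where $\rho=\min\{\frac{\beta-2}\beta,\frac1{2\beta-1}\}$. The same exponent holds in Skorokhod's $M_1$-metric, whenever there is convergence in that metric, if the limit is totally skewed or the table is of Machta's type. We treat general H\"older exponents and unequal cusps as well, and show that for no value of the parameters can $\rho$ be increased. The term $\frac1{2\beta-1}$ is caused by orbits that leave a cusp and are thrown back deep into it.
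\end{abstract}

\tableofcontents

\section{Introduction}

A limit theorem for a chaotic system describes the fluctuations of a long time average, but it does not say how long the average must be. When the limit is Gaussian this second question has been studied thoroughly, both for independent variables \cite{KMT} and for nonuniformly hyperbolic maps \cite{Gou,Kor}. Here we take it up for a class of billiards whose fluctuations are stable.

Machta \cite{Mac} predicted slow mixing for a table bounded by three tangent circles. This was confirmed in \cite{CM07}, and a central limit theorem with normalization $\sqrt{n\log n}$ followed in \cite{BCD}. Zhang \cite{Zha} let the curvature vanish at the cusps, and Jung and Zhang \cite{JZ} found that the limit then becomes a stable law. Jung, P\`ene and Zhang \cite{JPZ} allowed several asymmetric cusps. They proved convergence to a stable L\'evy motion in the $M_1$-topology for observables of constant sign near each of the flattest cusps. The exact conditions for $M_1$- and $M_2$-convergence are given in \cite{MV,JMPVZ}. Without those conditions there is still convergence to a L\'evy motion whose jumps are decorated by curves \cite{FFMT,CKM}.

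None of these theorems comes with a rate. For independent summands with Pareto tails, the Wasserstein distance to the stable law is $O(n^{1-2/\alpha})$ \cite{Xu}, and functional rates for random walks and L\'evy processes appear in \cite{CDH,GKM}. We make the theorems of \cite{JPZ} and their decorated extension quantitative. We also show that for very flat cusps the billiard converges more slowly than independent excursions would, because long excursions come in clusters.

We work with the tables of \cite{JPZ}. The boundary of the bounded domain $Q\subset\R^2$ is made of at least three dispersing $C^3$ arcs, which meet in corners or in cusps $P_i$, $i\in\cJ$. In Euclidean coordinates $(s,z)$ centered at $P_i$, the walls are $z=\pm z_{i,\pm}(s)$, where $z_{i,\pm}(0)=0$ and
\begin{equation}\label{walls}
z_{i,\pm}'(s)=C_{i,\pm}s^{\beta_i-1}+O(s^{2\beta_i-2}),\qquad \beta_i\ge2,\quad C_{i,\pm}\ge0,\quad \bar C_i:=\tfrac12(C_{i,+}+C_{i,-})>0 .
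\end{equation}
For $\beta_i<3$, smoothness at the vertex is understood as $z'''_{i,\pm}=O(s^{\beta_i-3})$. Interpolation between the first and third derivatives gives, for every $\beta_i$,
\begin{equation}\label{curv}
z''_{i,\pm}(s)=(\beta_i-1)C_{i,\pm}s^{\beta_i-2}+o(s^{\beta_i-2}).
\end{equation}
The curvature $\cK$ is positive away from the cusps. The \emph{axis} of a cusp, that is, the trajectory leaving it along $z=0$, does not end in another cusp. Put
\[
\beta=\max_i\beta_i>2,\qquad \alpha=\frac\beta{\beta-1}\in(1,2),\qquad \cJ_*=\{i:\beta_i=\beta\},\qquad \beta'=\max_{i\notin\cJ_*}\beta_i .
\]
We call $P_i$ \emph{reflecting} if $C_{i,\pm}>0$ and its axis hits $\partial Q$ at a right angle, at a point that is not a corner. The cusps in \cite{Zha,JZ} are reflecting.

The billiard map $T$ acts on $\cM=\{(r,\varphi)\}=\partial Q\times[0,\pi]$ and preserves $d\mu=(2|\partial Q|)^{-1}\sin\varphi\,dr\,d\varphi$. For $0<\eta\le1$, let $\mathcal H_\eta$ be the space of functions that are $\eta$-H\"older over each boundary arc. We study
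\[
\cS_nf=\sum_{j<n}f\circ T^j,\qquad W_n(t)=n^{-1/\alpha}\cS_{[nt]}f,\quad t\in[0,1].
\]

As in \cite{JPZ}, fix a small ball around each cusp, let $M$ be the set of collisions outside these balls, and let $F$ be the first return map to $M$. The collisions between two consecutive visits to $M$, if there are any, take place in a single cusp. They form an \emph{excursion}, and their number is its \emph{length}. A curve in $\cM$ is \emph{unstable} if its rays form a flat or dispersing front just before the collision, and \emph{stable} if its time reversal is unstable.

We use two standard properties of $F$.
\begin{itemize}
\item[\bf(T)] \emph{Young tower} \cite{You}. There is a set $\Lambda_0\subset M$, divided into countably many pieces indexed by \emph{letters}, and a return time $\tau$ that is constant on each piece. The map $F^\tau$ preserves a probability on $\Lambda_0$ whose tower projects onto $\mu(\cdot|M)$. For some $\theta<1$ and $C_0$ the following hold.
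\begin{enumerate}
\item The tail of $\tau$ is exponential. The letter of $x$ determines the cusps and lengths of the excursions between $x$ and $F^\tau x$.
\item The law $\mathsf m$ of the sequence of letters of an orbit is ergodic and Gibbs--Markov. That is, given the first letter $a$, the remaining ones have a density $g_a$ with respect to $\mathsf m$, and $\log g_a$ varies by at most $C_0\theta^n$ on cylinders of length $n\ge0$.
\item Suppose that two orbits share their first $2n+1$ letters. During the middle letter they are joined by a stable curve followed by an unstable curve. Both curves are carried smoothly by $T$ and have length $O(\theta^n)$ at the visits to $M$.
\end{enumerate}
\item[\bf(G)] \emph{Growth lemma}. Let $\cC$ be the class of unstable curves in $M$ with curvature below a large constant. Smooth pieces of $F\gamma$ belong to $\cC$ if $\gamma$ does. For $\gamma\in\cC$ and $k\ge0$, the image under $F^k$ of the measure $\sin\varphi\,dr$ on $\gamma$ is at most $\sum_jc_j\,\mathrm{Leb}_{\gamma_j}$, where the $\gamma_j$ are unstable curves and $\sum_j c_j\le C$.
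\end{itemize}
Property (G) combines the curvature and distortion bounds with the bound on $\mathcal Z$, the mean inverse length of a standard family; see \cite{CM06,CZ} and \cite[Section 2]{JZ}. For flat cusps both properties come from \cite{Zha}; for (T) see also \cite[Section 2]{MV}. This is the hyperbolic framework in which \cite{JPZ,FFMT,CKM} treat several cusps. We do not reprove it, and (T) and (G) are in force throughout.

The results are stated in Section \ref{s:main}. Section \ref{s:top} derives them from two geometric lemmas and a coupling theorem. The coupling theorem is proved in Section \ref{s:coupling} and the geometric lemmas in the appendix. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if $A\lesssim B\lesssim A$. The number $\eps>0$ is arbitrarily small and may change from line to line, and constants may depend on it.

\section{Main results}\label{s:main}

Let $G(\psi)=\int_0^\psi\sin^{1/\alpha}u\,du$ and $I_1=G(\pi/2)$. For $f\in\mathcal H_\eta$ and $i\in\cJ_*$, let $f_{i,\pm}(\psi)$ be the limit of $f$ at $P_i$ along the wall $\pm$, where $\psi$ is the angle between the outgoing velocity and the direction of the vertex. Following \cite{MV}, define the \emph{profile} of the cusp by
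\[
\Pi_i(t)=\frac12\int_0^t(f_{i,+}+f_{i,-})\big(G^{-1}(2I_1u)\big)\,du,\qquad t\in[0,1],
\]
and put
\[
b_i=\Pi_i(1),\qquad \lambda_i=\frac{2I_1^\alpha}{\beta\bar C_i^{\alpha-1}|\partial Q|}.
\]
As in \cite{JPZ}, we always assume that $\mu(f)=0$ and that some $b_i$ is nonzero. Let $L_i$, $i\in\cJ_*$, be independent centered stable L\'evy motions with positive jumps, where jumps larger than $x$ occur at rate $\lambda_ix^{-\alpha}$. The limit found in \cite{JPZ} is $\cY=\sum_ib_iL_i$.

For random elements of a metric space we use
\[
\bd(X,X')=\inf\E[1\wedge d(X,X')],
\]
the infimum being over all couplings. This is equivalent to the bounded Lipschitz distance, and its square root bounds the Prokhorov distance. Our exponent is
\begin{equation}\label{rho}
\rho=\min\Big\{\frac\eta\beta,\ \frac{\beta-2}\beta,\ \frac1{2\beta-1},\ \frac1{\beta'}-\frac1\beta\Big\},
\end{equation}
where the last term is omitted if $\cJ=\cJ_*$.

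\begin{theorem}[Rate in the stable limit theorem]\label{t:1}
For every $\eps>0$, $\ \bd(n^{-1/\alpha}\cS_nf,\cY(1))\lesssim n^{-\rho+\eps}$.
\end{theorem}

For two continuous oriented curves in the plane, let $d$ be the infimum of their uniform distance over all monotone parametrizations. We identify a c\`adl\`ag function with its completed graph, so that $d$ extends the $M_1$-metric. The \emph{decorated graph} $\widehat\cY$ is the graph of $\cY$ in which, at each time $t$ when some $L_i$ has a jump of size $N$, we insert the vertical curve $u\mapsto(t,\cY(t-)+N\Pi_i(u))$; compare \cite{CKM}. If every profile is monotone, $\widehat\cY$ is the completed graph of $\cY$. Monotonicity follows from the sign condition of \cite{JPZ}, and it is necessary for $M_1$-convergence \cite{MV,JMPVZ}.

Let $\widehat\cY_n$ be the part of $\widehat\cY$ over $[0,n]$, rescaled by $(t,z)\mapsto(t/n,z/n^{1/\alpha})$. Its law does not depend on $n$.

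\begin{theorem}[Rate in the functional limit theorem]\label{t:2}
Put $\hat\rho=\rho$ in each of the following cases:
\begin{itemize}
\item[(a)] the profiles are all nondecreasing, or all nonincreasing;
\item[(b)] every profile is monotone and every $P_i$, $i\in\cJ_*$, is reflecting.
\end{itemize}
In all other cases put $\hat\rho=\min\{\rho,\frac{\beta-1}{2\beta^2}\}$. For every $\eps>0$, an orbit with law $\mu$ and the processes $L_i$ can be constructed on one probability space so that
\[
\E\big[1\wedge d(W_n,\widehat\cY_n)\big]\lesssim n^{-\hat\rho+\eps}\qquad\text{for all }n\ge1.
\]
In particular, if every profile is monotone, then $\bd(W_n,\cY)\lesssim n^{-\hat\rho+\eps}$ for the $M_1$-metric on $[0,1]$.

Moreover, the graph of $t\mapsto\cS_{[t]}f$ and the curve $\widehat\cY$ almost surely have parametrizations $(t',z')$ and $(t,z)$ such that
\[
z'-z=O(t^{1/\alpha-\hat\rho+\eps}),\qquad t'-t=O(t^{1/\alpha+\eps})\qquad\text{as }t\to\infty .
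\]
\end{theorem}

Each of the four terms in \eqref{rho} is needed.

\begin{theorem}[Optimality]\label{t:3}
The following hold for every $\eps>0$.
\begin{itemize}
\item[(i)] Suppose that $\rho=\eta/\beta$ or $\rho=(\beta-2)/\beta$. There is $f\in\mathcal H_\eta$, positive near the flattest cusps, with $\bd(W_n(1),\cY(1))\ge n^{-\rho-\eps}$ for infinitely many $n$.
\item[(ii)] Suppose that $1/(2\beta-1)$ is strictly smaller than the other terms in \eqref{rho}. Let $f\in\mathcal H_\eta$ be any observable with all $b_i\ge0$ and with $b_i>0$ at some reflecting cusp. Then $\bd(W_n(1),\cY(1))\ge n^{-\rho-\eps}$ for all large $n$.
\item[(iii)] Suppose that $\rho=1/\beta'-1/\beta$. There is a Lipschitz $f$, positive near the flattest cusps, with $\bd(W_n,\cY)\ge n^{-\rho-\eps}$ for the $M_1$-metric and all large $n$.
\end{itemize}
\end{theorem}

Since $d$ dominates the distance between endpoints, (i) and (ii) are functional lower bounds too. As an example, take the table of \cite{JZ} with $\beta>(3+\sqrt5)/2$. For \emph{every} Lipschitz observable with nonzero cusp integral, the distance to the stable law is $n^{-1/(2\beta-1)+o(1)}$. So is the $M_1$-distance, whenever it tends to zero.

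Apart from the factor $n^\eps$, two questions remain open. We do not know whether $\hat\rho$ can be replaced by $\rho$ outside cases (a) and (b). Also, in the regime of Theorem \ref{t:3}(ii), an individual table without reflecting cusps may converge faster.

\section{Proofs of the main results using an induced map}\label{s:top}

We use the constants
\[
\kappa=\frac{\alpha^2}{\alpha+1},\qquad \eta'=\frac\eta{\beta-1},\qquad \rho_0=\frac{\alpha-1}{\alpha^2},\qquad \frac1{q_*}=\frac1\alpha-\rho .
\]
They satisfy
\begin{equation}\label{exps}
\alpha-\kappa=\frac\kappa\alpha,\qquad \frac{2\kappa}\alpha-1=\frac1{2\beta-1},\qquad \frac1\alpha-\frac1{2\kappa}=\frac{\beta-1}{2\beta^2},\qquad \rho\le\rho_0,\qquad q_*\le\min\{\beta,\alpha+\kappa\}.
\end{equation}
For the two inequalities, use $\rho\le\frac{2-\alpha}\alpha$ if $\alpha^2\ge\alpha+1$, and $\rho\le\frac{\alpha-1}{\alpha+1}$ otherwise. The same computation shows that $\rho<\rho_0$ whenever $\rho<(\beta-2)/\beta$. Note that $q_*<2\alpha<4$.

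\subsection{Excursions}

Let $M_{i,N}\subset M$ be the set of points followed by an excursion of length $N$ in the cusp $P_i$, and let $M_i^{>x}=\bigcup_{N>x}M_{i,N}$. The next two lemmas are proved in the appendix.

\begin{lemma}\label{l:one}
Let $i\in\cJ_*$.
\begin{itemize}
\item[(i)] For $x\ge2$, $\ \mu(M_i^{>x})=\lambda_ix^{-\alpha}+O(x^{-\alpha-1}\log x)$. For every $j\in\cJ$, $\ \mu(M_j^{>x})\asymp x^{-\beta_j/(\beta_j-1)}$.
\item[(ii)] The sum of $f$ over the first $k$ collisions of an excursion of length $N$ in $P_i$ is $N\Pi_i(k/N)+O(N^{1-\eta'})$.
\item[(iii)] The sum of $s^\eta$ over such an excursion is $\gtrsim N^{1-\eta'}$. It is determined by $i$ and $N$ up to $O(\log^22N)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{l:two}
Let $i,j\in\cJ_*$. The following bounds are uniform in $k\ne0$, $N\ge1$ and $x\ge\frac12$.
\begin{itemize}
\item[(i)] $\mu(M_{i,N}\cap F^{-k}M_j^{>x})\lesssim N^{-1-\kappa+\eps}x^{-\kappa}$.
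\item[(ii)] If $P_i$ is reflecting, then $\mu(M_i^{>x}\cap F^{-1}M_i^{>x})\gtrsim x^{-2\kappa}$.
\item[(iii)] If $P_i$ is reflecting and $j\neq i$, then $\mu(M_i^{>x}\cap F^{-k}M_j^{>x})\lesssim x^{-\alpha-\kappa+\eps}$.
\end{itemize}
\end{lemma}

Part (i) is a sharp local form of the short return estimate in \cite[Lemma 3.2]{JZ}.\footnote{By (ii), the exponent $\frac{2\alpha+1}{\alpha+1}$ displayed in the proof of that lemma (arXiv version) should be $\frac{2\alpha}{\alpha+1}$. Its statement is unaffected.}

\subsection{Independent blocks}

Let $w=(w_j)_{j\in\mathbb Z}$ be an i.i.d.\ sequence. For a function $D$ of $w$, write $D_j$ for its composition with the $j$-th power of the shift. Call $D\in L^p$ \emph{$p$-regular} if $\|D-\E[D|w_{-l},\dots,w_l]\|_p$ decays exponentially in $l$. By interpolation, a $1$-regular function in $L^q$ is $p$-regular for every $p<q$. If $p>1$ and $D$ is centered and $p$-regular, then
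\begin{equation}\label{max}
\Big\|\max_{k\le n}\Big|\sum_{j=1}^kD_j\Big|\Big\|_p\lesssim n^{\max\{1/p,1/2\}} .
\end{equation}
To see this, expand $D$ in the differences of successive conditional expectations. The shifts of the $l$-th difference are independent within each residue class modulo $2l+1$, so the inequalities of Doob and Burkholder apply to each class.

The next lemma uses Korepanov's idea \cite{Kor} of making the base of a Young tower Bernoulli.

\begin{lemma}\label{l:words}
The system $(\cM,T,\mu)$ is a factor of the tower with an integrable height $h=h(w_0)$ over an i.i.d.\ sequence $w$ of finite words. Call the $h$ collisions coded by $w_0$ a \emph{block}, and denote the number of its visits to $M$ again by $\tau$. Then:
\begin{itemize}
\item the word determines the cusps and lengths of the excursions in the block;
\item $\tau$ has moments of all orders;
\item the sum $V$ of $f$ over the block is centered and $1$-regular.
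\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_1>\theta C_1+C_0$. Call a probability density $\phi$ with respect to $\mathsf m$ admissible if $\log\phi$ varies by at most $C_1\theta^n$ on cylinders of length $n$. Suppose that the letters have such a density. Given the first letter $a$, the others have a density proportional to $\phi(a\,\cdot)g_a$, which has the smaller constant $\theta C_1+C_0$. This density can therefore be written as $\delta+(1-\delta)\phi'$, with $\phi'$ admissible and $\delta>0$ depending only on $\theta,C_0,C_1$.

Starting from $\phi=1$, we can thus follow each letter by a coin toss of success probability $\delta$, so that after a success the future letters have law $\mathsf m$ independently of the past. The successes cut the letters into i.i.d.\ words of geometric length. If $\tau>x$ for a word, then either the word has more than $\sqrt x$ letters, or one of its first $\sqrt x$ letters has return time above $\sqrt x$. Hence $\tau$ has all moments.

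The stationary concatenation of a two-sided sequence of such words has the same frequencies of finite strings as $\mathsf m$. It is therefore the two-sided extension of $\mathsf m$, and by (T3) it determines an orbit. This gives the factor map, and $\E V=\mu(f)\,\E h=0$.

Suppose that $w_j=w'_j$ for $|j|\le n$, and consider the curves given by (T3). Along an unstable curve, the width $\int\sin\varphi\,|dr|$ and the angular spread $\int(\cK|dr|+|d\varphi|)$ do not decrease under $T$. The same holds for stable curves under $T^{-1}$. So
\begin{equation}\label{spread}
\int\sin\varphi\,|dr|+\int(\cK|dr|+|d\varphi|)\lesssim\theta^n
\end{equation}
at every collision of the block. Corresponding collisions $x,x'$ are thus at distance $O(\theta^n/\sin\varphi(x))$. Since $\int\sin^{-\eta}\varphi\,d\mu<\infty$, the function $V$ is $1$-regular.
\end{proof}

Put $\bar h=\E h$. The tower structure gives the following form of Kac's formula:
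\begin{equation}\label{kac}
\text{the expected number of visits of a block to a set $A\subset M$ is }\bar h\,\mu(A).
\end{equation}
By Lemma \ref{l:one}(i) and the moments of $\tau$, we get $h\in L^p$ for all $p<\alpha$.

Let $N_1\ge N_2\ge\cdots$ be the lengths of the excursions of a block in the flattest cusps, completed by zeros. Let $i_1,i_2,\dots$ be the corresponding cusps, and put $X=\sum_kb_{i_k}N_k$.

\begin{lemma}\label{l:tails}
We have $\P(N_2>x)\lesssim x^{-2\kappa+\eps}$. Up to errors $O(x^{-\alpha-\alpha\rho+\eps})$,
\[
\P(N_1>x,\ i_1=i)=\bar h\lambda_ix^{-\alpha},\qquad \P(\pm X>x)=\bar h\sum_{i:\,\pm b_i>0}\lambda_i|b_i|^\alpha x^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Words with $\tau>x^\eps$ contribute less than any power of $x$ to all the expectations below, and we discard them. The bound on $N_2$ then follows from \eqref{kac} and Lemma \ref{l:two}(i). Since $2\kappa\ge\alpha+\alpha\rho$, this bound and Lemma \ref{l:one}(i) give the first formula.

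For the second, take the sign $+$. The main term is the expected number of $k$ with $b_{i_k}N_k>x$, up to $O(x^{-\alpha-1}\log x)$. This number differs from $\one_{\{X>x\}}$ by at most $x^\eps$, and it differs only if
\[
N_2>x^{1-2\eps}\qquad\text{or}\qquad 1\le N_2\le x^{1-2\eps}\ \text{ and }\ |b_{i_1}N_1-x|\lesssim x^\eps N_2 .
\]
The first event has been estimated. In the second, suppose that $u\le N_2<2u$ with $u$ dyadic. Then $N_1$ takes $O(x^\eps u)$ values, all of order $x$. By Lemmas \ref{l:one}(i) and \ref{l:two}(i), the probability is
\[
\lesssim x^\eps u\min\{x^{-1-\alpha},\ x^{-1-\kappa}u^{-\kappa}\}.
\]
The two terms agree at $u=x^{1/\alpha}$, so the maximum over $1\le u\le x$ is attained at $u=x^{1/\alpha}$ or at $u=x$. The values there are $x^{-\alpha-\alpha\rho_0+\eps}$ and $x^{-2\kappa+\eps}$. By \eqref{exps}, both are small enough.
\end{proof}

To obtain an orbit with law $\mu$, replace $w_0$ by an independent word whose law is biased by $h$, and start at a uniformly chosen collision of that block. Let $t_0$ be the time left in it. Block $j\ge1$ ends at time $t_j=t_0+h_1+\dots+h_j$, and $\P(t_0>u)\lesssim u^{1-p}$ for $p<\alpha$.

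The replacement changes the sum of $f$ over block $j$ slightly. Split according to whether the biased word has height at most $H$. For some $\theta_1<1$, the expected change is then $O(H\theta_1^j+H^{1-p})$, which is summable when $H=\theta_1^{-j/2}$. We keep the notation $V_j$ for the stationary sequence, and conclude that
\begin{equation}\label{bias}
\E\sup_{k\ge1}\Big|\cS_{t_k}f-\cS_{t_0}f-\sum_{j=1}^kV_j\Big|<\infty .
\end{equation}

The block that contains time $n$ is random. Put $J=[n/\bar h]$ and
\[
\Lambda=\max_{0\le j\le n}|t_j-j\bar h|,\qquad
\Omega(u)=\max_{|k-J|\le u}\Big(h_k+\Big|\sum_{k\wedge J<j\le k\vee J}V_j\Big|\Big).
\]
The index of that block is within $\Lambda+2$ of $J$.

\begin{lemma}\label{l:end}
$\E\big[1\wedge\big(n^{-1}\Lambda+n^{-1/\alpha}t_0+n^{-1/\alpha}\Omega(\Lambda+3)\big)\big]\lesssim n^{-\rho_0+\eps}$. Consequently,
\begin{equation}\label{endpoint}
\E\Big[1\wedge n^{-1/\alpha}\Big|\cS_nf-\sum_{j=1}^JV_j\Big|\Big]\lesssim n^{-\rho_0+\eps}.
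\end{equation}
\end{lemma}

\begin{proof}
Take $p<\alpha$ close to $\alpha$. By \eqref{max}, $\|\Omega(u)\|_p\lesssim u^{1/p}$ and $\P(\Lambda>u)\lesssim nu^{-p}$ for $1\le u\le n$. The terms $n^{-1}\Lambda$ and $n^{-1/\alpha}t_0$ and the event $\Lambda>n$ contribute $O(n^{-1/\beta+\eps})$, and $1/\beta>\rho_0$. On the event $\Lambda\le2n^{1/p}$, the remaining term contributes $O(n^{1/p^2-1/\alpha})$.

Now let $u<\Lambda\le2u$, with $u\in[n^{1/p},n]$ dyadic. Define $\Lambda'$ like $\Lambda$, but omit the increments $h_j-\bar h$ with $|j-J|\le4u$. Either $\Lambda'>u/2$, or a partial sum of the omitted increments exceeds $u/2$ in modulus. The latter has probability $O(u^{1-p})$. Up to an exponentially small error in $L^1$, the variable $\Omega(3u)$ is a function of the omitted words, and these are independent of $\Lambda'$. The contribution of this range of $\Lambda$ is therefore
\[
\lesssim nu^{-p}\cdot n^{-1/\alpha}u^{1/p}+u^{1-p}.
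\]
The sum over $u$ is $O(n^{1/p^2-1/\alpha}+n^{1/p-1})$, which proves the first claim. The second follows from it and \eqref{bias}.
\end{proof}

\subsection{The upper bounds}

We shall write $V$ as a variable with an exact power law plus an error in $L^q$. For $q>2$ the errors add up to order $\sqrt n$, which is too much. The following theorem hides them by slightly changing the sizes of the large terms. Its proof is in Section \ref{s:coupling}.

\begin{theorem}\label{t:coupling}
Let $w$ be i.i.d.\ and let $y=R\Theta\in\R^d$ be a function of $w_0$. Assume that $\P(R>x)=(1+x)^{-\alpha}$ for $x\ge0$, and that $\Theta$ is independent of $R$ and takes finitely many values, all of the same nonzero length. Let $b$ be a linear form with $\P(b(\Theta)\ne0)>0$. Let $D$ be centered and $q$-regular, where $1<q<\min\{\beta,4\}$. Then, on an extension of the probability space, there is a sequence $(y'_j)_{j\ge1}$ distributed as $(y_j)_{j\ge1}$ such that for all $n\ge2$,
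\[
\E\Big[\max_{k\le n}\Big|\sum_{j=1}^k\big(b(y_j)+D_j-b(y_j')\big)\Big|+\max_{j\le n}|y_j-y'_j|\Big]\lesssim n^{1/q}\log^Cn .
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t:1} and \ref{t:2}]
We describe a block by a vector $Y$, lying on a nonnegative coordinate half-axis, and a linear form $b$. This is done in one of two ways.
\begin{itemize}
\item[(I)] $Y=(X^+,X^-)$ and $b(Y)=X$, an identically zero coordinate being dropped. We take any $q\in(1,q_*)$.
\item[(II)] $Y=N_1e_{i_1}\in\R^{\cJ_*}$ and $b(e_i)=b_i$. We take any $q\in(1,\min\{q_*,2\kappa\})$.
\end{itemize}
Call a quantity \emph{small} if it belongs to $L^q$ for all such $q$. The maximum of a small quantity over $n$ blocks has expectation $O(n^{1/q})$.

\emph{The billiard.} By \eqref{kac}, Lemma \ref{l:one}(i) and the definition of $\rho$, the following are small: $\tau$, the sum $\sum_kN_k^{1-\eta'}\le\tau N_1^{1-\eta'}$, and the total length of the excursions in cusps outside $\cJ_*$. By Lemma \ref{l:one}(ii), the Birkhoff sums within a block follow the curves $N_k\Pi_{i_k}$, concatenated in their order of occurrence, up to a small error. In case (II), $\sum_{k\ge2}N_k\le\tau N_2$ is small as well. So $V-b(Y)$ is small in both cases.

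By Lemma \ref{l:tails}, the $i$-th coordinate of $Y$ has tail $c_ix^{-\alpha}+O(x^{-\alpha-\alpha\rho+\eps})$ with $c_i>0$. Put $c=\sum c_i$, and let $y=R\Theta$, where $\Theta=c^{1/\alpha}e_i$ with probability $c_i/c$. On each half-axis, match the upper quantiles of $Y$ and $y$ up to a fixed small mass. Match the bounded remainders arbitrarily. Then $|Y-y|\lesssim(1+R)^{1-\alpha\rho+\eps}$, which is small. After attaching an independent uniform variable to each word, $y$ is a function of $w_0$. Hence $D=V-b(y)+\E b(y)$ is centered and $q$-regular.

\emph{The L\'evy motion.} Use the intervals $((j-1)\bar h,j\bar h]$ as blocks, and let $\tilde V_j$ be the increments of $\cY$. Define $\tilde Y$ from the jump of $\cY$ of largest modulus in case (I), and from the largest jump of the $L_i$ in case (II). Its tails are $c_ix^{-\alpha}+O(x^{-2\alpha})$, with the same $c_i$. The compensated jumps below $1$ and the number of jumps above $1$ have all moments, and the second largest jump has tail $O(x^{-2\alpha})$. So everything in the block other than the largest jump is small, including the decorations in case (II). Define $\tilde y$ and $\tilde D$ as before.

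Apply Theorem \ref{t:coupling} to $(y,D)$ and to $(\tilde y,\tilde D)$, and glue the two couplings along $y'$. This gives
\begin{equation}\label{glued}
\E\Big[\max_{k\le n}\Big|\sum_{j=1}^kV_j-\cY(k\bar h)\Big|+\max_{j\le n}|Y_j-\tilde Y_j|\Big]\lesssim n^{1/q+\eps}.
\end{equation}
Theorem \ref{t:1} follows from \eqref{endpoint} and \eqref{glued} in case (I), with $q$ close to $q_*$, because $\rho\le\rho_0$.

\emph{Inside the blocks.} We claim that the heights of the two graphs in block $j$, measured from the beginning of the block, can be parametrized so as to differ by $O(|Y_j-\tilde Y_j|)$ plus a small error.

In general we use (II). Each graph then follows a single curve $N\Pi_i$ up to a small error, and the map $Ne_i\mapsto N\Pi_i$ is Lipschitz on the union of the half-axes.

In cases (a) and (b) we use (I). It suffices to show that the billiard follows a monotone curve from $0$ to $X$, up to a small error. In case (a) this is clear. In case (b), Lemma \ref{l:two}(iii) and \eqref{kac} show that $\max\{N_k:i_k\ne i_1\}$ has tail $O(x^{-\alpha-\kappa+\eps})$. Since $q_*\le\alpha+\kappa$, the total length of the excursions with $i_k\neq i_1$ is small. The other excursions share one monotone profile. This proves the claim.

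By \eqref{bias} and \eqref{glued}, the first $n$ blocks of the two graphs can now be traversed together, with heights differing by at most $\mathcal E_n+Ct_0$, where $\E\mathcal E_n\lesssim n^{1/q+\eps}$. The times differ by $O(\Lambda+1)$. If both graphs are cut at time $n$, the unmatched final pieces have height oscillation $O(\Omega(\Lambda+3)+\mathcal E_{n+1}+t_0)$.

Choose $q$ so that $1/q$ is close to $1/\alpha-\hat\rho$, which \eqref{exps} allows. Lemma \ref{l:end} gives the first assertion of Theorem \ref{t:2}. The almost sure assertion follows from Markov's inequality and the Borel--Cantelli lemma along $n=2^k$, applied to $\mathcal E_n$ and to $\max_{j\le n}|t_j-t_0-j\bar h|$.
\end{proof}

\subsection{Optimality of the exponent}

We now prove Theorem \ref{t:3}. In this subsection $t=n^{-1/\alpha}$, so that $nt^2=n^{-(\beta-2)/\beta}$. Whenever $f$ is prescribed in the cusps, it is extended to $M$ so as to have mean zero.

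\begin{proof}[The case $\rho=(\beta-2)/\beta$]
We first find a Lipschitz function $g$, with mean zero and vanishing near the vertices, such that $\cS_ng/\sqrt n$ is bounded in $L^4$ and, for large $n$, bounded below in $L^2$.

Fix a word $\mathsf w$ of positive probability. If $w_j=\mathsf w$ for $|j|\le l$, then by (T3) the visits of block $0$ to $M$ lie within $O(\theta^l)$ of a fixed finite set. Take $g=1$ near this set and $g\ge0$ outside $M$. An excursion meets the support of $g$ a bounded number of times, by \eqref{psilow} below. So the block sum $V^g$ is $O(\tau)$. By \eqref{spread}, it changes by $O(\tau\theta^l)$ when the words with $|j|>l$ are changed. Hence \eqref{max} applies for every $p$. The bias $h/\bar h$ has a moment of order greater than $1$, so H\"older's inequality gives $\|\cS_ng\|_4\lesssim\sqrt n$. Also $\cS_ng-\sum_{j\le J}V^g_j=o(\sqrt n)$ in probability, because $\Lambda=o(n)$ in probability.

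Given that $l$ specified consecutive words in $[1,J]$ equal $\mathsf w$, the mean of $\sum_{j\le J}V^g_j$ is at least $l-O(1)$. Fix $l$ so that this exceeds $1$. Bessel's inequality for $[J/l]$ disjoint groups of words shows that the variance of the sum is $\gtrsim n$. So $g$ has the required properties.

Let $f=1$ in the cusps. The three observables $f$ and $f\pm g$ have the same limit. The second difference of their characteristic functions at $u$ is
\[
-2\,\E\big[e^{iut\cS_nf}\big(1-\cos(ut\cS_ng)\big)\big].
\]
The variable $(1-\cos(ut\cS_ng))/(u^2t^2n)$ is bounded in $L^2$, and its mean is bounded below for large $n$, uniformly in $0<u\le1$. By tightness, $\sup_n\|e^{iut\cS_nf}-1\|_2\to0$ as $u\to0$. For a small fixed $u$, the second difference thus has modulus $\gtrsim nt^2=n^{-\rho}$. One of the three observables is therefore at distance $\gtrsim n^{-\rho}$ from the limit for infinitely many $n$.
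\end{proof}

\begin{proof}[The case $\rho=\eta/\beta<(\beta-2)/\beta$, and part (ii)]
In the first case take $f=1+s^\eta$ in the flattest cusps and $f=0$ in the others. Let $X^*$ be the conditional expectation, given $w_0$, of the sum of $f$ over the excursions of the block. By Lemma \ref{l:one}(iii),
\[
X^*-X\gtrsim N_1^{1-\eta'},\qquad V-X^*=O(\tau\log^22h).
\]
In part (ii) take $X^*=X$. In both cases $0\le X\le X^*\lesssim X$, and $D=V-X^*+\E X^*$ is centered and $q$-regular for some $q\in(q_*,\beta)$. In part (ii) this is where the strict inequalities are used.

Put $Z_n=t\sum_{j=1}^J(X^*_j-\E X^*)$. We claim that for some $\rho'>\rho$,
\begin{equation}\label{reduce}
|\E\Psi(W_n(1))-\E\Psi(Z_n)|\lesssim\|\Psi\|_{C^2}\,n^{-\rho'} .
\end{equation}
Since $\rho_0>\rho$, \eqref{endpoint} allows us to replace $W_n(1)$ by $Z_n+t\sum_{j\le J}D_j$. We may also replace $D_j$ by its conditional expectation on the words within $\ell=\lceil\log^2n\rceil$ of $j$.

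Differentiate $\E\Psi(Z_n+ut\sum_j D_j)$ with respect to $u\in[0,1]$. Let $U_j$ be the sum of those terms of the argument whose index is within $2\ell$ of $j$. The remaining terms are independent of the centered variable $D_j$. With $q'=q/(q-1)>\alpha>p$, the derivative is therefore at most a constant times
\[
\|\Psi\|_{C^2}\,t\sum_j\|D_j\|_q\,\big\|1\wedge|U_j|\big\|_{q'}\lesssim\|\Psi\|_{C^2}\,nt(\ell t)^{p/q'}\lesssim\|\Psi\|_{C^2}\,n^{1/q-1/\alpha+\eps}.
\]
This proves \eqref{reduce}.

Let $\phi(x)=e^{-x}-1+x$. For fixed $\lambda>0$, independence gives
\[
\log\E e^{-\lambda Z_n}=J\,\E\phi(\lambda tX^*)+O(nt^2),
\]
which is bounded by Lemma \ref{l:tails}. On the other hand, \eqref{kac} and Lemma \ref{l:one}(i) give
\[
J\,\E\sum_k\phi(tb_{i_k}N_k)=J\bar h\sum_i\int_0^\infty tb_i\,\phi'(tb_ix)\,\mu(M_i^{>x})\,dx=\log\E e^{-\cY(1)}+O(nt^2).
\]
Hence
\begin{equation}\label{laplace}
\log\E e^{-Z_n}-\log\E e^{-\cY(1)}=J\,\E\Big[\phi(tX^*)-\sum_k\phi(tb_{i_k}N_k)\Big]+O(nt^2).
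\end{equation}
The integrand is nonnegative, because $\phi$ is increasing on $[0,\infty)$ and
\[
\phi(x+x')-\phi(x)-\phi(x')=(1-e^{-x})(1-e^{-x'}).
\]

In the first case the integrand is $\gtrsim t^{\eta'}=n^{-\eta/\beta}$ on the event $N_1>1/t$, which has probability $\gtrsim1/n$.

In part (ii) it is $\gtrsim1$ when the block has two excursions longer than $1/t$ in the reflecting cusp. By Lemma \ref{l:two}(ii), the expected number of consecutive pairs of this kind that begin in a block is $\gtrsim t^{2\kappa}$. Pairs split between two blocks account for only $O(t^{2\alpha})$, by independence. Since $\tau$ has all moments, the event has probability $\gtrsim t^{2\kappa+\eps}$. Finally, $nt^{2\kappa}=n^{-1/(2\beta-1)}$.

In both cases \eqref{laplace} is $\gtrsim n^{-\rho-\eps}$. Let $\Psi$ equal $e^{-x}$ for $x\ge-\eps\log n$, and cut it off smoothly below that point, so that $\|\Psi\|_{C^2}\lesssim n^\eps$. The Laplace transforms are bounded for every $\lambda$, so the cutoff changes the expectations by less than any power of $n$. The result now follows from \eqref{reduce}.
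\end{proof}

\begin{proof}[Part (iii)]
Take $f=1$ in the flattest cusps and $f=-1$ in the others. Put $x=n^{1-1/\beta'-\eps}$. By \eqref{kac}, Lemma \ref{l:one}(i) and the moments of $\tau$, the probability that a block has an excursion longer than $x$ in a cusp of flatness $\beta'$ is much larger than $1/n$. So, with probability tending to $1$, the path $W_n$ has a monotone descent of height $H=tx=n^{-\rho-\eps}$.

Put $\delta=H/\log^5n$. If $d(W_n,\cY)<\delta$, then $\cY$ descends by at least $H-2\delta$ on an interval that contains no jump above $2\delta$. With probability tending to $1$, every interval without such a jump is shorter than $\ell=\delta^\alpha\log^2n$.

The process $\cY$ has no negative jumps. By scaling and the strong Markov property, its largest descent within an interval of length $2\ell$ exceeds $u\ell^{1/\alpha}$ with probability $O(e^{-cu})$. So, with probability tending to $1$, no descent of duration at most $\ell$ exceeds $\ell^{1/\alpha}\log^2n\le\delta\log^4n$. Thus $\P(d(W_n,\cY)<\delta)\to0$, uniformly over all couplings.
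\end{proof}

\section{Proof of Theorem \ref{t:coupling} (the coupling estimate)}\label{s:coupling}

If $q\le2$, take $y'=y$ and use \eqref{max}. So let $2<q<\min\{\beta,4\}$. The argument combines interpolation and integration by parts, as in the methods of Lindeberg and Stein, with a dyadic scheme in the spirit of \cite{KMT}.

\subsection{Simplification}

Fix a large $n$, and put
\[
K=n^{1/q},\qquad m=\lceil K^2\rceil,\qquad \ell=\lceil\log^2n\rceil .
\]
We write $A\lessapprox A'$ for $A\lesssim A'\log^Cn$. Cover $\{1,\dots,n\}$ by $n_0=\lceil n/m\rceil$ consecutive \emph{segments} $B$ of $m$ \emph{sites} each. We construct $y'$ on these sites using only the words at these sites and independent randomness. Doing this with $n=2^k$ on consecutive ranges of sites, and concatenating, proves the theorem.

Replace $D_j$ by its conditional expectation on $w_{j-\ell},\dots,w_{j+\ell}$, set it to zero when its modulus exceeds $K$, and center it again. The total $L^1$ error is $O(1+nK^{1-q})=O(K)$. The new variables are bounded by $2K$, bounded in $L^q$, and independent within each residue class modulo $2\ell+1$.

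Delete the $O(\ell n/m)$ terms whose window is not contained in a single segment. By Doob's inequality in each class, this costs $\lessapprox\sqrt{n/m}\le K$, since $q<4$. By Bernstein's maximal inequality in each class, the largest partial sum within any segment is $\lessapprox K$ in $L^2$. We may therefore move the sum $D_B$ of the remaining terms of $B$ to the last site of $B$.

The segments are now i.i.d., and
\begin{equation}\label{DB}
\big\|\max_B|D_B|\big\|_2\lessapprox K,\qquad \E[D_B\,|\,y_i,\ i\in B]=\sum_{i\in B}\Delta_i,\qquad\|\Delta_i\|_q\lessapprox1 .
\end{equation}
Here the $\Delta_i$ are the martingale differences for the filtration of the $y_i$. At most $2\ell+1$ terms $D_j$ contribute to each of them. The first bound holds for any polynomial number of segments.

\subsection{Interpolation}

On sequences $h=(x_i,y_i)_i$ with entries in $\R\times\R^d$, use the norm
\[
\|h\|=\max_k\Big|\sum_{i\le k}x_i\Big|+\max_i|y_i| .
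\]
Let $|h|_1=\sum_i(|x_i|+|y_i|)$ and $\langle h\rangle=\sum_ix_i$. If the vectors $h_I$ are carried by disjoint intervals of sites, then
\begin{equation}\label{local}
\langle h_I\rangle=0\text{ for all }I\quad\Longrightarrow\quad\Big\|\sum_Ih_I\Big\|\le2\max_I|h_I|_1 .
\end{equation}

Let $e_B$ be the unit vector in the $x$-coordinate of the last site of $B$. For $t\in[0,1]$, let $P_t$ be the law of $(b(y_i),y_i)_{i\in B}+tD_Be_B$. By Kantorovich--Rubinstein duality, it suffices to prove
\[
|P_1^{\otimes n_0}\Phi-P_0^{\otimes n_0}\Phi|\lessapprox K
\]
for every $1$-Lipschitz $\Phi$. By mollification we may assume that $\Phi$ is smooth, with bounded second derivatives.

We compare both laws with $P_*=\frac34P_0+\frac14\int_0^1P_t\,dt$. Under $P_*$, a segment is \emph{passive} with probability $\frac12$, and then $t_B=0$. Otherwise it is \emph{active}, and $t_B$ is $0$ or uniform on $(0,1)$ with equal probabilities. For $P\in\{P_0,P_1\}$ put
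\[
\Sigma=\sum_B\big(P_*\otimes\dots\otimes P_*\otimes(P_*-P)\otimes P_*\otimes\dots\otimes P_*\big)\Phi,
\]
with $P_*-P$ in position $B$. We shall prove that
\begin{equation}\label{goal}
|\Sigma|\lessapprox K\quad\text{for any number of segments up to $n_0$ and any such $\Phi$.}
\end{equation}

This is enough. Indeed, select each segment independently with probability $p$, and freeze the others with law $P$. The derivative of $(pP_*+(1-p)P)^{\otimes n_0}\Phi$ in $p$ equals $p^{-1}$ times the expectation of $\Sigma$ for the selected segments. It is thus $\lessapprox Kp^{-1}\min\{1,pn_0\}$, and the integral of this over $p\in(0,1)$ is $\lessapprox K$.

With $g_0(t)=\frac14(1-t)-\one_{\{P=P_1\}}$, we have $P_*-P=\int_0^1g_0(t)\frac d{dt}P_t\,dt$. Writing $\partial_h$ for the derivative in the direction $h$, we obtain
\begin{equation}\label{Sigma}
\Sigma=4\,\E\sum_B\one_{\{t_B>0\}}\,g_0(t_B)\,D_B\,\partial_{e_B}\Phi ,
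\end{equation}
where all segments have law $P_*$.

\subsection{A key estimate for second derivatives}

Let $L$ be the least integer with $2^L\ge n_0$. By adding segments on which $\Phi$ does not depend, we may assume that there are $2^L\ell$ of them. For $0\le l\le L$, let $\cD_l$ be the partition into \emph{groups} of $2^l\ell$ consecutive segments, and put $K_l=(2^lm)^{1/\alpha}$. Note that $K_L\asymp n^{1/\alpha}$.

Fix a value $\Theta_0$ of $\Theta$ with $b(\Theta_0)\neq0$. Let $\zeta$ have a density $\pi$ on $(1,2^{1/\alpha})$ proportional to $\exp(-1/((x-1)(2^{1/\alpha}-x)))$. For a small $c>0$, the law of $y$ dominates $\sum_lcK_l^{-\alpha}\,\mathrm{Law}(K_l\zeta\Theta_0)$. So each site of a passive segment can be given the label $l$ with probability $cK_l^{-\alpha}$, in such a way that $y=K_l\zeta\Theta_0$ given this label.

A group in $\cD_l$ contains no site with label $l$ with probability at most $e^{-c'\ell}$. The event that this happens for some group contributes $O(1)$ to \eqref{Sigma}. From now on we condition on the set of passive segments and on the labels, outside this event. The active segments are unaffected by the conditioning. All sums over $B$ or $i$ below run over active segments only.

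In each $I\in\cD_l$ choose a site with label $l$, and let $\zeta_I$ be its variable. The $\zeta_I$ are independent of one another and of everything else. Let $v_I$ be the vector equal to $(1,\Theta_0/b(\Theta_0))$ at this site and to zero elsewhere. Then $\langle v_I\rangle=1$. Integration by parts in $\zeta_I$ gives
\begin{equation}\label{ibp}
\E[\partial_{v_I}\Psi]=K_l^{-1}\E[\mathfrak s_I\Psi],\qquad \mathfrak s_I=-\frac{\pi'(\zeta_I)}{b(\Theta_0)\,\pi(\zeta_I)}.
\end{equation}
Since $\P(|\mathfrak s_I|>x)\lesssim e^{-c\sqrt x}$, we have $\E\max_I|\mathfrak s_I|\lessapprox1$.

\begin{lemma}\label{l:key}
For $I\in\cD_l$, let $h_I$ be a vector carried by $I$ that is a function of the active segments. Then
\[
\Big|\E\sum_{I\in\cD_l}\partial_{h_I}\partial_{v_I}\Phi\Big|\lessapprox\sum_{k=l}^LK_k^{-1}\,\E\max_{I'\in\cD_k}\sum_{I\subset I'}|h_I|_1 .
\]
\end{lemma}

\begin{proof}
If $l=L$ there is a single group, and \eqref{ibp} gives the bound. Otherwise let $I^+\in\cD_{l+1}$ contain $I$, and write
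\[
\partial_{h_I}\partial_{v_I}=\partial_{h_I-\langle h_I\rangle v_{I^+}}\partial_{v_I}+\partial_{\langle h_I\rangle v_I}\partial_{v_{I^+}} .
\]
By \eqref{ibp}, the first terms contribute $K_l^{-1}\E[\partial_H\Phi]$, where
\[
H=\sum_I\mathfrak s_I\big(h_I-\langle h_I\rangle v_{I^+}\big).
\]
Each summand is carried by $I^+$ and has $\langle\cdot\rangle=0$. By \eqref{local} and independence, this contribution is $\lessapprox K_l^{-1}\E\max_I|h_I|_1$.

The second terms form a sum of the original kind at level $l+1$, with $h_{I'}=\sum_{I^+=I'}\langle h_I\rangle v_I$. We iterate. The totals $\langle\cdot\rangle$ simply add up, so at every level $|h_{I'}|_1\le C\sum_{I\subset I'}|h_I|_1$ with the same constant $C$.
\end{proof}

\subsection{Proof of \eqref{goal}}

Let $v_B^l$ denote $v_I$ for the group $I\in\cD_l$ that contains $B$, and put $v_i^l=v_B^l$ for $i\in B$. By \eqref{local} and \eqref{DB}, replacing $e_B$ by $v_B^0$ in \eqref{Sigma} costs $\lessapprox K$. Now integrate by parts in $t_B$, with $g_1(t)=\int_t^1g_0$. Up to that cost, $\Sigma/4$ equals
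\begin{equation}\label{twosums}
\E\sum_B\one_{\{t_B>0\}}\,g_1(t_B)D_B^2\,\partial_{e_B}\partial_{v_B^0}\Phi\ +\ g_1(0)\,\E\sum_B\one_{\{t_B=0\}}D_B\,\partial_{v^0_B}\Phi .
\end{equation}
By Lemma \ref{l:key} and \eqref{DB}, the first sum is
\[
\lessapprox\sum_{k\le L}K_k^{-1}2^kK^2\le\sum_{k\le L}K_k^{\alpha-1}\lesssim n^{1/\beta}\le K .
\]

We turn to the second sum, and restrict $i$ to the active segments with $t_B=0$. On these, $\Phi$ depends on the words only through the $y_i$. So $D_B$ may be replaced by $\sum_{i\in B}\Delta_i$. Regard $\Delta_i$ as a function of $R_i$, with the other variables fixed, and put
\[
a_i=(1+R_i)^{\alpha+1}\int_{R_i}^\infty\Delta_i(x)(1+x)^{-\alpha-1}dx,\qquad U_i=|\Delta_i|+\frac{|a_i|}{1+R_i}.
\]
Hardy's inequality, in the uniformly distributed variable $(1+R_i)^{-\alpha}$, gives $\|U_i\|_q\lessapprox1$.

Let $r_i$ be the vector equal to $(b(\Theta_i),\Theta_i)$ at site $i$ and to zero elsewhere, so that $\partial_{r_i}=\partial/\partial R_i$. By Fubini's theorem, and because $\Delta_i$ has mean zero in $y_i$,
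\begin{equation}\label{hardy}
\E[a_i\,\partial_{r_i}\Psi]=\E\big[\Delta_i(\Psi-\Psi|_{y_i=0})\big]=\E[\Delta_i\Psi].
\end{equation}

We also claim that for every $k\le L$,
\begin{equation}\label{holder}
\E\max_{I\in\cD_k}\sum_{i\in I}U_i\min\Big\{1,\frac{1+R_i}{K_k}\Big\}\lessapprox K .
\end{equation}
Apply H\"older's inequality with the exponents $q$ and $q'=q/(q-1)$. The factor $(\sum_iU_i^q)^{1/q}$, summed over all sites, is $\lessapprox K$ in $L^q$. Since $q<\beta$, we have $q'>\alpha$. The sum $\sum_{i\in I}\min\{1,(1+R_i)/K_k\}^{q'}$ therefore has mean $O(2^k\ell mK_k^{-\alpha})=O(\ell)$. Its terms are independent and bounded by $1$, so its maximum over $I$ has mean $\lessapprox1$. This proves \eqref{holder}.

Choose a smooth partition of unity $\chi_0,\dots,\chi_L$ on $[0,\infty)$ with $|\chi_l'(x)|\lesssim(1+x)^{-1}$. We require $\chi_l$ to vanish below $K_{l-1}$ if $l>0$, and above $K_{l+1}$ if $l<L$. Put
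\[
u_{i,l}=\chi_l(R_i)\Delta_i-\chi_l'(R_i)a_i,\qquad\text{so that}\quad\sum_lu_{i,l}=\Delta_i .
\]
It remains to bound $\E\sum_iu_{i,l}\,\partial_{v_i^0}\Phi$ for each $l$.

For $l\ge1$ we have $|u_{i,l}|\lesssim U_i\min\{1,(1+R_i)/K_l\}$. So \eqref{holder} bounds the term $l=L$ directly. For $l<L$, \eqref{local} and \eqref{holder} allow us to replace $v_i^0$ by $v_i^l$ at a cost $\lessapprox K$. Then \eqref{hardy}, applied to $\Psi=\chi_l(R_i)\,\partial_{v_i^l}\Phi$, turns the sum into
\[
\E\sum_{I\in\cD_l}\partial_{h_I}\partial_{v_I}\Phi,\qquad h_I=\sum_{i\in I}\chi_l(R_i)\,a_i\,r_i .
\]
For $k\ge l$ we have $\chi_l(R_i)|a_i|/K_k\lesssim U_i\min\{1,(1+R_i)/K_k\}$. Lemma \ref{l:key} and \eqref{holder} show that this sum is $\lessapprox K$. Since $L\lesssim\log n$, this proves \eqref{goal} and Theorem \ref{t:coupling}. \qed

\appendix
\section{Estimates in an asymmetric cusp}

We fix a cusp, drop its index, and put $c=2\bar C$. The method of the approximate invariant $s^\beta\sin\psi$ comes from \cite{Mac,CM07,BCD,Zha,JPZ}, and profiles were computed in \cite{MV}. We go through the argument because we need the error terms.

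\subsection{The corner series: proof of Lemma \ref{l:one}}

The geometric estimates of this subsection hold for any flatness $\beta\ge2$.

Consider an excursion of length $N$. At the $k$-th collision, let $s_k$ be the abscissa, $z_k$ the distance to the axis, and $\omega_k$ the angle between the wall and the axis. Let $\psi_k$ be the angle between the outgoing velocity and the inward direction of the axis. The velocity makes the angle $\psi_k-\omega_k\ge0$ with the wall. Put $\sigma_k=s_k^{\beta-1}$. For flights between the two walls,
\begin{equation}\label{recur}
\psi_k=\psi_{k-1}+2\omega_k,\qquad s_k-s_{k+1}=(z_k+z_{k+1})\cot\psi_k .
\end{equation}
So $s_k$ decreases until an index $k_*$ and increases afterwards. We write $s_*$ and $\sigma_*$ for the values at $k_*$.

Of two consecutive collisions, at least one is on a wall with $C_\pm>0$. Hence
\begin{equation}\label{psilow}
\psi_k\gtrsim k\sigma_k,\qquad\text{that is,}\qquad e_k:=\sigma_k/\psi_k\lesssim1/k\qquad(2\le k\le k_*).
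\end{equation}
Let $2\le k<k_*$. Since $\psi_k\ge\omega_k$, \eqref{walls} and \eqref{psilow} give
\[
z_k\le(1/\beta+O(\sigma_k))\,s_k\tan\psi_k\le\tfrac23s_k\tan\psi_k .
\]
By \eqref{recur}, $s_k/3\le s_{k+1}+z_{k+1}\cot\psi_k\lesssim s_{k+1}$. It follows that $s_{k+1}/s_k$ and $\psi_{k+1}/\psi_k$ are both $\exp O(e_k)$.

A flight that spans the abscissae $[s,2s]$ inside the cusp makes an angle $O(s^{\beta-1})$ with the axis. Applied to the incoming flight, this gives $\psi_1\lesssim\sigma_1$. If $s_1\ge2s_2$, it also applies to the next flight. In either case,
\begin{equation}\label{start}
\psi_1\lesssim\sigma_2,\qquad\psi_2\asymp\sigma_2 .
\end{equation}
These bounds and their time reversals show that $N$ is large exactly when $s_*$ is small, and that both $k_*$ and $N-k_*$ are then large. We may assume that this is the case.

Two steps of \eqref{recur} involve both walls. For $2\le k\le k_*-2$ they give
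\begin{equation}\label{twostep}
\psi_{k+2}-\psi_k=2c\,\sigma_k(1+O(e_k)),\qquad\log\frac{s_k}{s_{k+2}}=\frac{2c}\beta\,\sigma_k\cot\psi_k+O(e_k^2).
\end{equation}
So $\log(s_k^\beta\sin\psi_k)$ changes by $O(k^{-2})$ in two steps. Since $\psi_{k_*}=\pi/2+O(\sigma_*)$, we get
\begin{equation}\label{invariant}
s_k^\beta\sin\psi_k=s_*^\beta\exp O(1/k)\qquad(2\le k\le k_*).
\end{equation}
Consequently
\[
G(\psi_{k+2})-G(\psi_k)=2c\,\sigma_k\sin^{1/\alpha}\psi_k\,(1+O(1/k))=2c\,\sigma_*(1+O(1/k)).
\]
Also $G(\psi_2),G(\psi_3)\lesssim\sigma_*$, by \eqref{start} and \eqref{invariant}. Thus $G(\psi_k)=c\,\sigma_*(k+O(\log k))$. Taking $k=k_*$, and repeating the argument for the reversed orbit, we obtain
\begin{equation}\label{length}
N=\frac{I_1}{\bar C\sigma_*}+O(\log N),\qquad G(\psi_k)=\frac{2I_1}N\big(k+O(\log N)\big)\qquad(2\le k\le N-2).
\end{equation}

An excursion has $s_*<s$ if and only if it crosses the vertical segment at abscissa $s$ inwards, and it does so only once. By invariance of the Liouville flux, these excursions have $\mu$-measure
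\[
\frac{z_+(s)+z_-(s)}{|\partial Q|}=\frac{2\bar C\,s^\beta}{\beta|\partial Q|}\big(1+O(s^{\beta-1})\big).
\]
Together with \eqref{length}, this proves (i).

For (ii) and (iii) it suffices, by reversal, to estimate the errors in the entering half. By \eqref{psilow} and \eqref{invariant}, $s_k\lesssim s_*(N/k)^{1/(2\beta-1)}$ for $k\ge2$. Hence
\[
\sum_ks_k^\eta\asymp Ns_*^\eta\asymp N^{1-\eta'} .
\]
The value of $f$ at the $k$-th collision is $f_\pm(\psi_k)+O(s_k^\eta)$, with alternating signs. By \eqref{length}, for $|u-k/N|\le2/N$,
\[
|\psi_k-G^{-1}(2I_1u)|\lesssim\frac{\log N}N\Big(\frac Nk\Big)^{1/(\alpha+1)} .
\]
The $\eta$-th powers of these errors add up to $O(N^{1-\eta}\log N)$, which is $O(N^{1-\eta'})$ when $\beta>2$. Grouping the collisions in pairs gives (ii).

Finally, for $k\ge C\log N$, \eqref{invariant} and \eqref{length} determine $s_k$ from $k$ and $N$ up to a factor $1+O(k^{-1}\log N)$. Summing over $k$ gives (iii). \qed

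\medskip
We record one more consequence. By \eqref{start} and \eqref{invariant}, $s_2^{2\beta-1}\asymp N^{-\alpha}$, that is, $s_2^\beta\asymp N^{-\kappa}$. The line of the flight from the first to the second collision meets $\{s=0\}$ within $O(s_2^\beta)$ of the vertex. By convexity, the tangent at the first collision meets $\{s=0\}$ between that point and the vertex. The incoming line is the mirror image of the first line in this tangent. Therefore
\begin{equation}\label{line}
\text{the incoming line passes within $O(N^{-\kappa})$ of the vertex and has slope $O(N^{-\kappa/\alpha})$.}
\end{equation}
The same holds for the outgoing line.

\subsection{Expansion}

For symmetric cusps, the following bound is due to Zhang \cite{Zha}, without the $\eps$.

\begin{lemma}\label{l:exp}
Let $\gamma\in\cC$ and $i\in\cJ_*$, and let $N$ be large. Then $\gamma\cap M_{i,N}$ consists of a bounded number of arcs on which $F:(r,\varphi)\mapsto(r',\varphi')$ is smooth, and on these arcs
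\[
|dr|\lesssim N^{\alpha-1-2\kappa+\eps}\sin\varphi'\,|dr'| .
\]
\end{lemma}

\begin{proof}
The rays of a dispersing front do not cross. So the first and last flights are cut at a bounded number of tangencies and corners. Within the cusp, the rays that leave one wall and reach the other form an interval, on which the collision map is continuous. This proves the first claim.

Let $\xi,\vartheta\ge0$ be the width and the angular spread of an infinitesimal front. A flight of length $l$ adds $l\vartheta$ to $\xi$, and a collision adds $2\cK\xi/\sin\varphi$ to $\vartheta$ \cite{CM06}.

First follow a front \emph{outwards}, through the collisions $k_*,k_*-1,\dots,1$. Consider two steps, from $s=s_{k+2}$ to $s_k=s(1+\delta)$. By \eqref{curv} and \eqref{twostep},
\[
\sum_{\text{two collisions}}\frac{2\cK}{\sin\varphi}=(1+o(1))\frac{2c(\beta-1)s^{\beta-2}}{\sin\psi_k},\qquad \delta\le(1+o(1))\frac{2c\,s^{\beta-1}}{\beta\sin\psi_k}.
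\]
Here $o(1)$ tends to $0$ as $k\to\infty$, uniformly in the excursion. Fix $0<a<\beta-1$. For $k\ge k_0(a)$, the new values satisfy
\[
\xi'\ge\xi+s\delta\vartheta,\qquad\vartheta'\ge\vartheta+a(a+1)\delta\xi/s .
\]
So $\vartheta+a\xi/s$ is multiplied by at least $1+a\delta/(1+\delta)$. Since $\delta\lesssim1/k$, the product of these factors is $\gtrsim A:=(s_2/s_*)^a$. One of the next two collisions has $2\cK/\sin\varphi\gtrsim1/s$, by \eqref{start}. At the exit we thus have
\begin{equation}\label{exit}
\vartheta\gtrsim A(\vartheta_*+\xi_*/s_*),
\end{equation}
where $\xi_*,\vartheta_*$ are the values at the deepest collision. This applies to either half of an excursion, traversed outwards.

Reversing a product of flight and collision matrices exchanges its two diagonal entries. So \eqref{exit} also shows that the entering half multiplies $\xi$ by a factor $\gtrsim A$. At the starting point in $M$ we have $\vartheta\ge\cK|dr|\gtrsim|dr|$. For large $N$ the first and last flights have length $\gtrsim1$, because $\omega_1\le\psi_1\to0$ forces $s_1\to0$. Altogether,
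\[
\sin\varphi'\,|dr'|\gtrsim A^2s_*^{-1}|dr| .
\]
Finally, $s_2/s_*\asymp N^{1/(2\beta-1)}$ and $s_*\asymp N^{1-\alpha}$. As $a\to\beta-1$, the exponent of $N$ in $A^2/s_*$ tends to $\frac2{\alpha+1}+\alpha-1=1+2\kappa-\alpha$.
\end{proof}

\subsection{Proof of Lemma \ref{l:two}}

Time reversal preserves $\mu$ and the cusps and lengths of excursions, so we may assume that $k\ge1$. By Lemma \ref{l:one}(i), we may also assume that $N$ and $x$ are large.

Take two points of a short unstable curve that both lie in $M_j^{>x}$. Their rays diverge at an angle comparable to their distance along the curve. By \eqref{line}, after a length $\gtrsim1$ both lines pass within $O(x^{-\kappa})$ of $P_j$. So an unstable curve meets $M_j^{>x}$ in a set of length $O(x^{-\kappa})$. By (G),
\begin{equation}\label{hit}
\int_{\gamma\cap F^{-l}M_j^{>x}}\sin\varphi\,dr\lesssim x^{-\kappa}\qquad(\gamma\in\cC,\ l\ge0).
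\end{equation}

Foliate $M$ by the curves $\gamma_u\in\cC$ on which the incoming direction $u$ is constant. Then $d\mu$ is a constant multiple of $\sin\varphi\,dr\,du$. By Lemma \ref{l:exp} and \eqref{hit},
\begin{equation}\label{leaf}
\int_{\gamma_u\cap M_{i,N}\cap F^{-k}M_j^{>x}}dr\lesssim N^{\alpha-1-2\kappa+\eps}x^{-\kappa}.
\end{equation}
Put $\delta=N^{-\kappa/\alpha}=N^{\kappa-\alpha}$. By \eqref{line}, the rays of $M_{i,N}$ are within $O(\delta)$ of the line containing the axis. They start near one of the finitely many points where this line meets $\partial Q$ outside the cusps. Near a transversal intersection, $u$ ranges over an interval of length $O(\delta)$. Near a tangency, both this length and $\sin\varphi$ are $O(\sqrt\delta)$. In either case, integrating \eqref{leaf} against $\sin\varphi\,du$ gains a factor $O(\delta)$. This proves (i).

Now let $P_i$ be reflecting, and let $p\in M$ be the perpendicular collision of its axis. Since $C_{i,\pm}>0$, a ray that starts within $\delta$ of $p$ has $s_2^\beta\le s_1^\beta\lesssim\delta$. Its excursion therefore has length $\gtrsim\delta^{-1/\kappa}$. So $M_i^{>x}$ contains, up to a null set, a ball of radius $\asymp x^{-\kappa}$ around $p$. Time reversal fixes $p$, so the same is true of $F(M_i^{>x})$. This proves (ii).

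By \eqref{line}, $F(M_i^{>N})$ lies within $O(N^{-\kappa/\alpha})$ of $p$. The previous paragraph then gives, for large $N$ and some $c'>0$,
\begin{equation}\label{return}
F(M_i^{>N})\subset M_i^{>c'N^{1/\alpha}} .
\end{equation}
Let $j\ne i$, and define
\[
H(N)=\sup_{\gamma\in\cC,\ l\ge0,\ x\ge1}\ x^\kappa\int_{\gamma\cap F(M_i^{>N})\cap F^{-l}M_j^{>x}}\sin\varphi\,dr .
\]
This function is nonincreasing, and it is bounded by \eqref{hit}. For large $N$ the value $l=0$ contributes nothing, by \eqref{return}. For $l\ge1$, apply Lemma \ref{l:exp} on each $M_{i,N'}$ with $N'>c'N^{1/\alpha}$, and sum over $N'$. This gives
\[
H(N)\lesssim N^{-(2\kappa-\alpha)/\alpha+\eps}\,H(c'N^{1/\alpha}).
\]
After $O(\log\log N)$ iterations we obtain
\[
H(N)\lesssim N^{-(2\kappa-\alpha)/(\alpha-1)+\eps}=N^{\kappa-\alpha+\eps}.
\]
Using this in place of \eqref{hit} improves the bound in (i) to $N^{-1-\alpha+\eps}x^{-\kappa}$. Summation over $N>x$ proves (iii). \qed

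\end{document}
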